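\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,bm}

\newenvironment{Ilist}{\begin{enumerate}\renewcommand{\labelenumi}{(\Roman{enumi})}}{\end{enumerate}}

\def\risom{\overset{\sim}{\rightarrow}}
\def\ZZ{{\mathbb Z}}
\def\bn{{\bm{n}}}
\def\sL{{\mathscr L}}
\def\sO{{\mathscr O}}
\def\fg{{\mathfrak g}}
\def\vp{\varphi}
\def\ch{\operatorname{char}}
\def\codim{\operatorname{codim}}
\def\Gr{\operatorname{Gr}}
\def\Hom{\operatorname{Hom}}
\def\GL{\operatorname{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Dimension counts via pairs of subspaces]{Dimension counts for limit
linear series via pairs of subspaces}
\author{Claude}
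\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Osserman's theorem that, on a curve of pseudocompact
type with strongly Brill-Noether general components and gluing conditions of
maximal codimension, the space of limit linear series has dimension $\rho$ and
its refined locus is dense. We view the compatibility conditions as a locus in
a product of two Grassmannians, where a linear interpolation deforms any
compatible pair to a refined one. This replaces the combinatorial inequality
in the original proof. It also gives the lower bound on the dimension without
the theory of linked determinantal loci.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{os-lls}, Osserman extended the limit linear series of Eisenbud and
Harris \cite{e-h} to nodal curves not of compact type. His definition is most
concrete for curves of \textbf{pseudocompact type}, whose dual graph becomes
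a tree when parallel edges are identified. There it consists of gluing
conditions, together with inequalities between the following sequences.

\begin{defn} Let $(\sL,V)$ be a $\fg^r_d$ on a smooth projective curve, and
let $0=D_0\leq\dots\leq D_{b+1}$ be divisors with $\deg D_{b+1}>d$. Write
$V(-D)$ for the sections in $V$ vanishing on $D$. The
\textbf{multivanishing sequence} $a_0\leq\dots\leq a_r$ of $V$ along
$D_\bullet$ is formed by listing $\deg D_j$ with multiplicity
$\dim V(-D_j)/V(-D_{j+1})$ for each $j$. The \textbf{order} of a nonzero
$s\in V$ is the largest $\deg D_j$ such that $s\in V(-D_j)$.
\end{defn}

The main theorem of \cite{os-dim}, Theorem 4.1 there, says that limit linear
series spaces have the expected dimension, with dense refined locus, if the
components of the curve are sufficiently general and the gluing conditions
have maximal codimension. The original proof has two substantial ingredients.
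The upper bound rests on a combinatorial inequality (Lemma 4.2 of
\cite{os-dim}), proved by changing a multivanishing sequence one entry at a
time and following the effect on two quadratic expressions. The lower bound
is taken from Theorem 6.1 of \cite{os-lls}, which rests on the theory of
linked determinantal loci.

We reprove this result as Theorem \ref{thm:main}, using neither ingredient.
Where two components meet, the definition of limit linear series is a
condition on a pair of subspaces of a graded vector space: it compares the
lowest terms of a basis $s_\ell$ of the first with the highest terms $u_\ell$
of a basis of the second. Replacing $s_\ell$ by
$$(1-t)s_\ell+tu_\ell$$
makes the pair refined for every $t\neq0$. Thus we need only count parameters
for refined pairs, and this amounts to cutting a matrix into its diagonal,
upper and lower blocks. Both bounds follow, and the codimension of the gluing
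conditions never has to be evaluated. Separately, in Theorem \ref{thm:bn} we
shorten the proof that general curves satisfy the hypothesis on components.

The stratification by multivanishing sequences and the bookkeeping of degrees
are as in \cite{os-dim}, and go back to the additivity of the Brill-Noether
number in \cite{e-h}. The description of compatibility by rank conditions,
which we prove directly, is the linear algebra behind the comparison of
definitions in \S 4 of \cite{os-lls}. Pulling back from a universal
linear-algebraic model is also an established idea. Osserman
\cite{os-moduli} found the dimension of the linked Grassmannian by showing
that its exact points are dense, and Murray and Osserman \cite{m-o} treated
the universal linked determinantal locus by Gr\"obner degeneration. Our model
is suggested by the degenerations of the diagonal of a flag variety in
Brion-Polo \cite{b-p} and \S 3.1 of Brion \cite{br}, and the count by blocks
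is an instance of the decomposition of Bia\l ynicki-Birula \cite{bb}. The
proof does not invoke any of these results.

\subsection*{Conventions}
Nodal curves are projective, connected and split, with smooth components.
Dimension and density are unaffected by field extension, so we take the base
field $k$ to be algebraically closed; its characteristic is arbitrary. As in
\cite{os-dim}, a space having the expected dimension is allowed to be empty.
Numbered references to \cite{os-dim} and \cite{os-lls} follow the 2014
preprints. We write $\rho(g,r,d)=g+(r+1)(d-r-g)$.

Besides the codimension of a Schubert variety, we use two standard facts.
\begin{itemize}
\item[(F1)] If $Z$ is a smooth curve of genus $g$, every component of
$G^r_d(Z)$ has dimension at least $\rho(g,r,d)$. This is immediate from the
construction of $G^r_d(Z)$; see \S IV.3 of \cite{acgh}.
\item[(F2)] Let $\psi:U\to Y$ be a morphism to a smooth variety, and let
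$\Delta\subseteq Y$ be closed of pure codimension $m$. If all components of
$U$ have dimension at least $N$, then all components of $\psi^{-1}(\Delta)$
have dimension at least $N-m$. Indeed, $\psi^{-1}(\Delta)$ is locally cut out
of $U\times\Delta$ by $\dim Y$ equations.
\end{itemize}

\section{Background on limit linear series}\label{sec:review}

We recall the setting of \S 2 of \cite{os-dim}. Let $X$ be a nodal curve of
genus $g$, with oriented dual graph $\Gamma$ and components $Z_v$ of genus
$g_v$. Assume that identifying parallel edges of $\Gamma$ gives a tree
$\bar\Gamma$. The letter $e$ always denotes an edge of $\bar\Gamma$, and
$m_e$ is the number of nodes over $e$.

A \textbf{chain structure} $\bn$ assigns a positive integer to each node $p$,
and $\widetilde X$ is the curve obtained by inserting a chain of $\bn(p)-1$
projective lines at each $p$. An \textbf{admissible multidegree} consists of
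an integer for each $Z_v$ and a class $\mu(p)\in\ZZ/\bn(p)\ZZ$ for each node.
It defines a multidegree on $\widetilde X$: the chain at $p$ has degree $1$
on its $\mu(p)$th line if $\mu(p)\neq0$, and degree $0$ on all other lines.

Suppose that $e$ joins $v$ to $v'$. The \textbf{twist} at $(e,v)$ performs
three steps for each node $p$ over $e$. First, if $\mu(p)=0$, it lowers the
degree on $Z_v$ by $1$. Next, it adds $1$ or $-1$ to $\mu(p)$, according as
$p$ is oriented away from or towards $v$. Last, if now $\mu(p)=0$, it raises
the degree on $Z_{v'}$ by $1$. The twists at $(e,v)$ and $(e,v')$ are mutually
inverse. A multidegree is \textbf{concentrated} at $v$ if, for each
$u\neq v$, twisting at $(e,u)$ makes its degree on $Z_u$ negative, where $e$
is the edge leading from $u$ towards $v$.

\begin{sit}\label{sit:geom} Fix $X$ and $\bn$ as above, an integer $r>0$, and
an admissible multidegree $w_0$ of total degree $d$. For each $v$, fix an
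iterated twist $w_v$ of $w_0$ concentrated at $v$, and let $d_v$ be its degree
on $Z_v$. We require that whenever $e$ joins $v$ to $v'$, some number
$b_e\geq0$ of twists at $(e,v)$ takes $w_v$ to $w_{v'}$.

Fix also an \textbf{enriched structure} on $\widetilde X$. This consists of a
line bundle for each component $Z$ of $\widetilde X$, restricting to
$\sO_Z(-Z\cap Z^c)$ on $Z$ and to $\sO_{Z^c}(Z\cap Z^c)$ on the complementary
subcurve $Z^c$, such that the product of all these bundles is trivial.
\end{sit}

Twists are realized by tensoring with fixed products of these bundles. A line
bundle $\sL$ of multidegree $w_0$ thus gives a line bundle $\sL_w$ for each
iterated twist $w$ of $w_0$. We put $\sL^v=\sL_{w_v}|_{Z_v}$.

\begin{notn}\label{not:edge} Let $e$ join $v$ to $v'$, and put $b=b_e$. For
$0\leq j\leq b$, let $w(j)$ be the result of $j$ twists of $w_v$ at $(e,v)$,
and let $F_j$ be the sum of the nodes $p$ over $e$ having $\mu(p)=0$ in
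$w(j)$. For $0\leq j\leq b+1$, define divisors
$$D_j=F_0+\dots+F_{j-1}\ \text{ on }Z_v,\qquad
D'_j=F_b+\dots+F_{b+1-j}\ \text{ on }Z_{v'},$$
and put $c_e=\deg D_{b+1}=\deg D'_{b+1}$.

The bundle $\sL_{w(j)}$ restricts to $\sL^v(-D_j)$ on $Z_v$ and to
$\sL^{v'}(-D'_{b-j})$ on $Z_{v'}$, and is trivial on the chains over $F_j$.
Identifying its fibers at the two ends of these chains gives the
\textbf{gluing map}
$$\vp_j:\sL^v(-D_j)/\sL^v(-D_{j+1})\risom
\sL^{v'}(-D'_{b-j})/\sL^{v'}(-D'_{b+1-j}).$$
We use $\vp_j$ to regard both sides as one vector space $H_j$, of dimension
$\deg F_j$.
\end{notn}

We record two numerical consequences. The degree of $w_{v'}$ on $Z_v$ is
$d_v-\deg D_b$, and one more twist at $(e,v)$ makes it $d_v-c_e$. By
concentration and symmetry,
\begin{equation}\label{eq:c}
c_e>d_v\quad\text{and}\quad c_e>d_{v'}.
\end{equation}
Moreover, $w_{v'}$ has degree $m_e-\deg F_b$ on the chains over $e$, and hence
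degree $d_v-c_e+m_e$ on $Z_v$ and these chains together. Twists along edges
not adjacent to $v$ do not change this number. Choose a root $v_0$ of
$\bar\Gamma$, and apply this to each $v\neq v_0$ and its parent $v'$. Adding
up the degrees of $w_{v_0}$, we get
\begin{equation}\label{eq:deg}
d=\sum_v d_v-\sum_e(c_e-m_e).
\end{equation}

\begin{notn}\label{not:tuples} Let $P$ be the space of tuples
$(\sL,(V^v)_v)$, where $\sL$ has multidegree $w_0$ and
$V^v\subseteq H^0(Z_v,\sL^v)$ has dimension $r+1$. Given a tuple and an edge
$e$ as above, we have subspaces of $H_j$
$$A_j=V^v(-D_j)/V^v(-D_{j+1}),\qquad
B_j=V^{v'}(-D'_{b-j})/V^{v'}(-D'_{b+1-j}).$$
Let $\alpha_0\leq\dots\leq\alpha_r$ list each $j$ with multiplicity
$\dim A_j$, and let $\beta_0\leq\dots\leq\beta_r$ list each $j$ with
multiplicity $\dim B_j$. The multivanishing sequences of $V^v$ and $V^{v'}$
are then
$$a_\ell=\deg D_{\alpha_\ell},\qquad a'_{r-\ell}=\deg D'_{b-\beta_\ell}.$$
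The \textbf{type} $\tau$ of the tuple is the collection of pairs
$(\alpha,\beta)$, one for each $e$. A subscript $\tau$ on a space denotes the
locally closed locus of type $\tau$.
\end{notn}

The following is Definition 2.16 of \cite{os-dim}, with the second basis
numbered in reverse.

\begin{defn}\label{def:lls} A tuple in $P$ is a \textbf{limit linear series}
if for every $e$:
\begin{Ilist}
\item $a'_{r-\ell}\geq\deg D'_{b-\alpha_\ell}$, or equivalently
$\alpha_\ell\geq\beta_\ell$, for all $\ell$;
\item there are bases $(s_\ell)$ of $V^v$ and $(s'_\ell)$ of $V^{v'}$, with
$s_\ell$ of order $a_\ell$ and $s'_\ell$ of order $a'_{r-\ell}$, such that
$s_\ell$ and $s'_\ell$ have the same image in $H_j$ whenever
$\alpha_\ell=\beta_\ell=j$.
\end{Ilist}
It is \textbf{refined} if $\alpha=\beta$ for every $e$. We write
$G=G^r_{\bar w_0}(X,\bn,(\sO_v)_v)\subseteq P$ for the space of limit linear
series; its scheme structure will play no role.
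\end{defn}

Bases with the stated orders are exactly the lifts of bases of the $A_j$ and
of the $B_j$. So (II) is equivalent to
\begin{equation}\label{eq:glue}
\dim(A_j\cap B_j)\geq q_j:=\#\{\ell:\alpha_\ell=\beta_\ell=j\}
\quad\text{for all }j.
\end{equation}
This form of the condition appears in \S 4 of \cite{os-dim} and \S 2 of
\cite{he}. The next definition spells out the hypothesis on gluing, in the
sense in which it is used in \S 4 of \cite{os-dim}.

\begin{defn}\label{def:max} For a type $\tau$ satisfying (I), let
$\gamma(\tau)$ be the codimension of the locus defined by \eqref{eq:glue} in
the space of all choices of the $A_j$ and $B_j$, namely
\begin{equation}\label{eq:graded}
\prod_e\prod_j\Gr(\dim A_j,H_j)\times\Gr(\dim B_j,H_j).
\end{equation}
The gluing conditions \textbf{impose the maximal codimension} if, for each
such $\tau$, the locus $G_\tau$ is empty or has codimension $\gamma(\tau)$ in
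$P_\tau$.
\end{defn}

\section{Linear series with prescribed multivanishing}\label{sec:multi}

We now recall the hypothesis on the components. Given $D_\bullet$, call a
sequence $a_0\leq\dots\leq a_r$ \textbf{allowable} if it lists each
$\deg D_j$ with some multiplicity $r_j\leq\deg D_{j+1}-\deg D_j$. Replacing
each run $x,x,\dots,x$ in $a$ by $x,x+1,\dots$ then gives a strictly
increasing sequence $\tilde a$. Set
$$\kappa(a)=\sum_\ell(\tilde a_\ell-\ell)
=\sum_\ell(a_\ell-\ell)+\sum_j\binom{r_j}{2}.$$
A strictly increasing sequence is at least $a$ if and only if it is at least
$\tilde a$. Hence, given a flag of subspaces of codimensions $\deg D_j$ in a
vector space, the $(r+1)$-dimensional subspaces with sequence at least $a$
form the Schubert variety indexed by $\tilde a$ for any completion of the
flag. It has codimension $\kappa(a)$, and the sequence is exactly $a$ on a
dense open subset.

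\begin{defn} Let $Z$ be a smooth projective curve of genus $g$, with $n$
disjoint finite sets of marked points. It is \textbf{strongly Brill-Noether
general} for $r,d$ if the following holds for all divisor sequences
$D^i_\bullet$ supported on the $i$th set and all allowable $a^i$: the space
of $\fg^r_d$s with multivanishing at least $a^i$ along $D^i_\bullet$ for
$i=1,\dots,n$ is empty or has dimension $\rho(g,r,d)-\sum_i\kappa(a^i)$.
\end{defn}

For sets consisting of single points, this is a statement about ordinary
vanishing sequences. Theorem 3.3 of \cite{os-dim} quotes three classical cases
of that kind, and proves the following. The next section does not depend on
it.

\begin{thm}[Osserman]\label{thm:bn} The marked curve $Z$ is strongly
Brill-Noether general for $r,d$ in each of the following cases:
\begin{Ilist}
\item $Z$ and the marked points are general, and either $\ch k=0$,
$\ch k>d$, or $n\leq2$;
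\item $g=0$ and $n\leq2$.
\end{Ilist}
\end{thm}

The genus-$0$ case of (I) is due to Garc\'ia-Puente \textit{et al.}\
\cite{secant}. Like Osserman, we let the points of each set collide and apply
the classical pointed Brill-Noether theorem, which is case (I) for sets of
single points (Theorem 4.5 of \cite{e-h}, and \cite{os-bn}). However, there is
no need to blow up or to use limit linear series.

\begin{proof} For (II), refine the divisor sequences so that degrees increase
by $1$. They give complete flags in $H^0(\sO(d))$. When $n=2$ these are
opposite, as no nonzero section has $d+1$ zeros, so their Schubert varieties
meet properly.

For (I), $V$ embeds in each $H^0(\sL|_{D^i_{b+1}})$, so our space is locally
the preimage in $G^r_d(Z)$ of a product of Schubert varieties. The lower bound
follows from (F1) and (F2). Now let the $m$ marked points vary over all of
$Z^m$, keeping the coefficients of the $D^i_j$ fixed. The conditions are upper
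bounds on the ranks of the vector bundle maps $V\to H^0(\sL|_{D^i_j})$. They
define a closed subset of $G^r_d(Z)\times Z^m$, which is proper over $Z^m$.
Where the $i$th set has collided to a general point $Q_i$ for each $i$, they
say that the vanishing sequence at $Q_i$ is at least $\tilde a^i$. That fiber
is empty or of the expected dimension, and semicontinuity gives the upper
bound for the general fiber. Only divisors of degree at most $d$ matter, so
there are finitely many conditions to consider. The same argument applies with
$Z$ varying in a family.
\end{proof}

\section{Expected dimension via pairs of subspaces}\label{sec:main}

We mark each $Z_v$ by its nodes, grouped according to the edges of
$\bar\Gamma$. We can now state Theorem 4.1 of \cite{os-dim}.

\begin{thm}[Osserman]\label{thm:main} In Situation \ref{sit:geom}, assume that
every $Z_v$ is strongly Brill-Noether general for $r,d$, and that the gluing
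conditions impose the maximal codimension. Then every irreducible component of
$G^r_{\bar w_0}(X,\bn,(\sO_v)_v)$ has dimension $\rho=\rho(g,r,d)$, and the
refined limit linear series form a dense subset.
\end{thm}

The proof rests on the following model for a single edge. Let
$H=H_0\oplus\dots\oplus H_b$ be a graded vector space of dimension
$c\geq r+1$, and put
$$Y(H)=\Gr(r+1,H)\times\Gr(r+1,H).$$
For $(V,V')\in Y(H)$, let $A_j$ and $B_j$ be the projections to $H_j$ of
$V\cap H_{\geq j}$ and $V'\cap H_{\leq j}$ respectively. Thus the $A_j$ record
the lowest terms of vectors of $V$, and the $B_j$ record the highest terms of
vectors of $V'$. Define $\alpha$, $\beta$ and $q_j$ from these as before. Let
$\Delta(H)\subseteq Y(H)$ be the set of pairs which satisfy \eqref{eq:glue}
and have $\alpha_\ell\geq\beta_\ell$ for all $\ell$. Such a pair is
\textbf{refined} if $\alpha=\beta$. Equivalently, the refined pairs are the
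points of $Y(H)$ with $A_j=B_j$ for all $j$.

\begin{lem}\label{lem:model} The set $\Delta(H)$ is closed in $Y(H)$, of pure
codimension $(r+1)(c-r-1)$, and its non-refined locus has strictly larger
codimension.
\end{lem}

\begin{proof} \emph{Refined pairs are dense.} Let $(V,V')\in\Delta(H)$. By
\eqref{eq:glue}, we can choose a basis $u_\ell\in H_{\beta_\ell}$ of
$\bigoplus_jB_j$, and a basis $s_\ell\in H_{\geq\alpha_\ell}$ of $V$, such
that $s_\ell$ has lowest term $u_\ell$ whenever $\alpha_\ell=\beta_\ell$. Put
$$V_t=\operatorname{span}\{(1-t)s_\ell+tu_\ell:0\leq\ell\leq r\}.$$
For $t\neq0$, the lowest term of the $\ell$th vector is $tu_\ell$ if
$\alpha_\ell>\beta_\ell$, and $u_\ell$ if $\alpha_\ell=\beta_\ell$. These terms
form a basis of $\bigoplus_jB_j$, so $V_t$ has dimension $r+1$ and $(V_t,V')$
is refined. Since $V_0=V$, density follows.

\emph{Refined pairs depend on $(r+1)(c-r-1)$ parameters.} Fix a graded
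subspace $W=\bigoplus_jW_j$ of dimension $r+1$, and a graded complement $Q$.
If $A_j=W_j$ for all $j$, then $V\cap Q=0$, so $V$ is the graph of a map
$W\to Q$. Such a graph has all its lowest terms in $W$ exactly when the map
sends each $W_i$ into $Q_{>i}$. Likewise, the $V'$ with $B_j=W_j$ for all $j$
are the graphs of the maps sending each $W_i$ into $Q_{<i}$. The refined pairs
of a given type therefore form an affine bundle over
$\prod_j\Gr(\dim W_j,H_j)$, of total dimension
$$\Bigl(\sum_{i=j}+\sum_{i<j}+\sum_{i>j}\Bigr)\dim\Hom(W_i,Q_j)
=\dim\Hom(W,Q)=(r+1)(c-r-1).$$
This is half of $\dim Y(H)$. Together with density, it gives both assertions
about codimension.

\emph{The set $\Delta(H)$ is closed.} Let
$K_j\subseteq H_{\geq j}\oplus H_{\leq j}$ be the subspace of pairs of vectors
with equal components in $H_j$. Projecting to $H_j$ shows that the closed
condition $\dim((V\oplus V')\cap K_j)\geq r+1$ is the same as
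\begin{equation}\label{eq:rank}
\#\{\ell:\alpha_\ell>j\}+\#\{\ell:\beta_\ell<j\}+\dim(A_j\cap B_j)\geq r+1.
\end{equation}
We check that these conditions, for $0\leq j\leq b$, define $\Delta(H)$. As
$A_j\cap B_j\subseteq B_j$, they imply
$\#\{\ell:\beta_\ell\leq j\}\geq\#\{\ell:\alpha_\ell\leq j\}$ for all $j$,
which says that $\alpha_\ell\geq\beta_\ell$ for all $\ell$. So we may assume
the latter. Then the three sets
$$\{\ell:\beta_\ell<j\},\qquad\{\ell:\alpha_\ell=\beta_\ell=j\},\qquad
\{\ell:\alpha_\ell>j\}$$
cover $\{0,\dots,r\}$. If the middle one is empty, \eqref{eq:rank} and
\eqref{eq:glue} both hold in index $j$. Otherwise the sets are disjoint,
because $\alpha$ and $\beta$ are nondecreasing, and \eqref{eq:rank} becomes
\eqref{eq:glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] We may assume $P\neq\emptyset$.
By \eqref{eq:c}, for each edge $e$ restriction gives embeddings
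$$V^v\hookrightarrow H^0(\sL^v|_{D_{b+1}}),\qquad
V^{v'}\hookrightarrow H^0(\sL^{v'}|_{D'_{b+1}}).$$
Using a Poincar\'e bundle, the two targets become filtered vector bundles of
rank $c_e$ on $P$, whose graded pieces are identified by the $\vp_j$. Locally
on $P$, split both filtrations and trivialize the common graded pieces. Both
bundles are then identified with a fixed graded space $H^e=\bigoplus_jH_j$,
filtered by the $H_{\geq j}$ and by the $H_{\leq j}$ respectively. Put
$$Y=\prod_eY(H^e),\qquad\Delta=\prod_e\Delta(H^e).$$
We have covered $P$ by open sets $U$ with type-preserving morphisms
$\psi:U\to Y$ such that $G\cap U=\psi^{-1}(\Delta)$.

The map $P\to\prod_vG^r_{d_v}(Z_v)$ is a torsor under the torus of gluings of
the line bundle, which has dimension $h=\sum_e(m_e-1)=g-\sum_vg_v$. Set
$N=h+\sum_v\rho(g_v,r,d_v)$. The tree $\bar\Gamma$ has one more vertex than it
has edges, so \eqref{eq:deg} and Lemma \ref{lem:model} give
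\begin{equation}\label{eq:N}
N=\rho+\sum_e(r+1)(c_e-r-1)=\rho+\codim_Y\Delta.
\end{equation}
By (F1), every component of $P$ has dimension at least $N$. By (F2), every
component of $G$ therefore has dimension at least $\rho$.

For the upper bound, fix a type $\tau$ occurring in $G$. The locus $Y_\tau$ is
dense and open in a product of Schubert varieties, and its codimension is the
sum of $\kappa(a)$ over all the multivanishing sequences of $\tau$. Strong
Brill-Noether generality (see Remark \ref{rem:degree} concerning the degrees)
thus gives
\begin{equation}\label{eq:Ptau}
\dim P_\tau\leq N-\codim_YY_\tau.
\end{equation}
Next, $Y_\tau$ maps onto the variety \eqref{eq:graded} with isomorphic fibers,
by homogeneity under the groups $\GL(H_j)$ acting separately on each factor.
The preimage of the locus \eqref{eq:glue} is $\Delta_\tau$, which therefore
has codimension $\gamma(\tau)$ in $Y_\tau$. The hypothesis on gluing now yields
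$$\dim G_\tau\leq\dim P_\tau-\gamma(\tau)\leq N-\codim_Y\Delta_\tau
\leq N-\codim_Y\Delta=\rho.$$
By Lemma \ref{lem:model}, the last inequality is strict unless $\tau$ is
refined. There are finitely many types, so $G$ has pure dimension $\rho$, and
its non-refined locus has smaller dimension.
\end{proof}

\begin{rem}\label{rem:degree} Inequality \eqref{eq:Ptau} applies generality to
series of degree $d_v$, as is done without comment in \cite{os-dim}. For
completeness, we verify that generality in degree $d$ alone suffices. If $X$
is smooth then $d_v=d$, so assume that $X$ is reducible.

Take $v$ as the root of $\bar\Gamma$, and consider a limit linear series of
type $\tau$. For $u\neq v$, let $e$ join $u$ to its parent, and let $t_u$ be
the smallest multivanishing order of the parent's series along $e$. Since
$\deg F_j\leq m_e$, Definition \ref{def:lls} (I) with $\ell=0$ gives a nonzero
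section in $V^u$ of order at least $c_e-m_e-t_u$ along $e$. This section also
has order at least $t_{u'}$ along the edge to each child $u'$ of $u$. Hence
$$d_u-c_e+m_e\geq\sum_{u'}t_{u'}-t_u.$$
Summing over $u\neq v$ and using \eqref{eq:deg}, we get $d-d_v+t\geq0$, where
$t$ is the sum of the $t_u$ over the children of $v$.

All series $V^v$ of type $\tau$ contain a fixed base divisor of degree $t$
supported at the nodes. Remove it, and add one node as a base point of
multiplicity $d-d_v+t$. Translate the divisor sequences in the same way,
discarding the terms below the removed divisor and adding terms at the ends
as needed. This embeds our series in a space of $\fg^r_d$s on $Z_v$ with
prescribed multivanishing. Both $\rho(g_v,r,d_v)$ and the sum of the
$\kappa(a)$ change by $(r+1)(d-d_v)$, so the expected dimension is unchanged,
and \eqref{eq:Ptau} follows.
\end{rem}

\end{document}
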